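\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\ab}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bq}{{\bf q}}
\newcommand{\by}{{\bf y}}
\newcommand{\II}[2]{\langle #1|#2\rangle}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\re}{{\rm Re}\,}

\title{Light-Fermion Corrections to Heavy-Quark Pair Production in the
Quark-Antiquark Channel at Three Loops and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically, for any number $L$ of loops and with exact mass
dependence, virtual QCD corrections to $q\bar q\to t\bar t$ proportional to
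$N_l^{L-1}$. The subleading-color coefficient and the charge-asymmetric part are
obtained in full, and the leading-color coefficient up to two functions of the
energy alone. The three-loop case is written out explicitly.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Top-quark pair production is among the most accurately measured processes at the
LHC. Its cross section and its charge asymmetry are predicted at
next-to-next-to-leading order in QCD~\cite{NNLO}. The following order requires,
among other ingredients, three-loop amplitudes with a massive quark pair.

In the quark-antiquark channel the two-loop problem is solved. The interference
with the Born amplitude was obtained numerically in~\cite{Czakon}. Bonciani,
Ferroglia, Gehrmann, Ma\^itre and Studerus derived its fermionic part in analytic
form~\cite{BFGMS}, and the other color structures followed
in~\cite{planar,Mandal}. The complete two-loop amplitudes of both partonic
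channels are now known analytically through $\cO(\ep^2)$~\cite{Buccioni}.

At three loops, four-fermion amplitudes are available for massless
particles~\cite{massless}. With a massive pair, the planar master integrals
containing one massive propagator were computed recently~\cite{Bonetti}.
All-order results at a large number of flavors exist for the vacuum
polarization~\cite{largeN}, the heavy-quark form factors~\cite{Grozin} and the
four-quark Bethe--Salpeter kernel~\cite{Bargiela}. The same limit was used
in~\cite{Makarov} to extract linear power corrections to $q\bar q\to t\bar t$.
To our knowledge, no color coefficient of $q\bar q\to t\bar t$ that involves box
diagrams has been calculated beyond two loops with exact mass dependence.

Here we extend the subleading-color light-fermion coefficient of~\cite{BFGMS}, and
the charge-asymmetric part of both of its light-fermion coefficients, to every loop
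order. The new ingredient is the box diagram with a chain of quark loops in each
of its two gluons, which we evaluate exactly in $d$ dimensions. We first define
the coefficients, then derive them, and finally give the three-loop expressions
and compare with the known two-loop results.

\section{STRUCTURE}

We study $q(p_1)+\bar q(p_2)\to t(p_3)+\bar t(p_4)$ in $d=4-2\ep$ dimensions, with
$p_{1,2}^2=0$ and $p_{3,4}^2=m^2$. The pole mass $m$ is set to one. Besides
$s=(p_1+p_2)^2$, $t=(p_1-p_3)^2$ and $u=(p_1-p_4)^2$, we use
\begin{equation}
T=1-t,\qquad U=1-u,\qquad w=T-U,\qquad S=-s-i0=\frac{(1-x)^2}{x}.
\end{equation}
Thus $T+U=s$ and $w=-s\beta\cos\theta$, where $\beta=\sqrt{1-4/s}$ and $\theta$ is
the scattering angle. The terms of the averaged squared matrix element that
contain a Born amplitude are
\begin{equation}
\frac{4\pi^2\alpha_s^2}{N_c^2}\Big[{\mathcal A}_0+\sum_{L\ge1}
\Big(\frac{\alpha_s}{\pi}\Big)^L{\mathcal A}_L^{(L\times0)}\Big],\qquad
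{\mathcal A}_0=2N_cC_F\frac{\cB}{s^2},\qquad \cB=(1-2\ep)s^2+4s+w^2 .
\end{equation}
The coupling is renormalized in the $\overline{\rm MS}$ scheme and the quark fields
on shell. We order the $L$-loop interference by powers of the number $N_l$ of
massless flavors:
\begin{equation}\label{col}
{\mathcal A}_L^{(L\times0)}=N_cC_F\Big[N_l^LF_L
+N_l^{L-1}\Big(N_cD_L+\frac{E_L}{N_c}\Big)+\dots\Big].
\end{equation}
The dots stand for lower powers of $N_l$ and for diagrams with heavy-quark loops.
For $L=2$, the functions $D_L$, $E_L$, $F_L$ are the coefficients $D_l$, $E_l$,
$F_l$ of~\cite{BFGMS}, multiplied by the factor $[e^{\gamma\ep}\Gm(1+\ep)]^2$ which
is extracted there.

At fixed $\alpha_sN_l$, a gluon propagator dressed with quark loops counts as
$1/N_l$, while a further quark loop or a gluon self-coupling counts as $N_l$. The
dressed Born diagram gives $F_L$. The coefficients $D_L$ and $E_L$ come from the
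next order in $1/N_l$, which consists of four classes. Their color factors,
relative to the Born term, are the following.
\begin{enumerate}
\item The box and the crossed box with two dressed gluons carry $N_c/2-1/N_c$ and
$-1/N_c$, respectively.
\item The vertex and wave-function corrections with one dressed gluon carry
$-1/(2N_c)$ and $C_F$.
\item The vertex corrections containing a three-gluon coupling, elementary or
induced by a quark triangle, are proportional to $N_c$. The $d^{abc}$ part of the
triangle vanishes by Furry's theorem.
\item The $1/N_l$ correction to the gluon self-energy has an Abelian part
proportional to $C_F$ and a part proportional to $N_c$.
\end{enumerate}
It follows that $E_L$ is a combination of Abelian amplitudes, in which the
longitudinal parts of the propagators cancel.

In classes 2--4 the two quark lines are joined by a single gluon, so their
contribution has the form
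\begin{equation}\label{triv}
c_0(s)+c_2(s)\,w^2 .
\end{equation}
The same holds for the longitudinal parts of each box, because a longitudinal
gluon cancels both quark propagators. All other dependence on the scattering angle
comes from the $g_{\mu\nu}$ parts of the boxes. This includes the whole part that
is odd under $t\leftrightarrow u$, which generates the charge asymmetry, as at one
loop~\cite{KR}.

\section{CALCULATION}

\subsection{Quark-loop chains and renormalization}

We follow the standard treatment of bubble chains~\cite{largeN,Grozin}. Let
$\kappa=\alpha_sN_l/(6\pi)$. At leading order in $1/N_l$ the bare coupling obeys
$\alpha_0(4\pi)^\ep e^{-\gamma\ep}=\alpha_s\mu^{2\ep}/(1-\kappa/\ep)$. In terms of
$\alpha_s$, a gluon of virtuality $P=-k^2$ then acquires the factor
\begin{equation}\label{chain}
\frac{1}{1+\kappa\,\Pi(P)},\qquad \Pi(P)=\frac{c\,(\mu^2/P)^\ep-1}{\ep},\qquad
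c=\frac{6e^{\gamma\ep}\Gm(1+\ep)\Gm^2(2-\ep)}{\Gm(4-2\ep)}=1+\frac53\ep+\dots
\end{equation}
In particular $F_L=(4\cB/s^2)\,\re[-\Pi(S)/6]^L$.

Let $X(a,b)$ be a one-loop diagram, with measure $d^dk/(i\pi^{d/2})$, whose two
gluon propagators have powers $1+a$ and $1+b$. A factor $P^{-\ep}$ shifts the
corresponding power by $\ep$. The coefficient of $(\alpha_sN_l/\pi)^n$ in the
dressed diagram, counterterms included, is therefore
\begin{equation}\label{Dn}
\cD_n[X]=\Big(-\frac16\Big)^n\sum_{i+j=n}\nabla_a^i\nabla_b^j
\Big[e^{\gamma\ep}\mu^{2\lm}c^{(a+b)/\ep}X(a,b)\Big]_{a=b=0},\qquad
\nabla_ag(a)=\frac{g(a+\ep)-g(a)}{\ep}.
\end{equation}
Here and below
\begin{equation}
\lm=a+b+\ep,\qquad \ab=a+\ep,\qquad \bb=b+\ep,\qquad \eta=1-\ab-\bb .
\end{equation}

\subsection{Reduction of the box}

The gluon momenta $k_1$ and $k_2$ add up to $p_1+p_2$. The denominators are
$P_{1,2}=-k_{1,2}^2$, $P_3=-(p_1-k_1)^2$ and $P_4=1-(p_3-k_1)^2$. The interference
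of the box with the Born diagram is
\begin{align}
\Omega(t)&=\int\frac{d^dk_1}{i\pi^{d/2}}\frac{N}{P_1^{1+a}P_2^{1+b}P_3P_4},\\
N&=\tfrac14{\rm Tr}\big[\slashed p_2\gamma^\nu(\slashed p_1-\slashed k_1)\gamma^\mu
\slashed p_1\gamma^\rho\big]\,
{\rm Tr}\big[(\slashed p_3+1)\gamma_\mu(\slashed p_3-\slashed k_1+1)\gamma_\nu
(\slashed p_4-1)\gamma_\rho\big].\nonumber
\end{align}
It contributes $\re\cD_{L-1}[\Omega(t)]/s$, times its color factor, to the
coefficient of $N_l^{L-1}$ in the square bracket of Eq.~(\ref{col}). The crossed box
is $-\Omega(u)$, where $t\to u$ includes $w\to-w$.

Define $\Sigma=k_1\cdot k_2=(P_1+P_2+s)/2$ and
\begin{equation}
X_3=\tfrac12(k_2-k_1)\cdot(p_1-p_2)=\Sigma-P_3,\qquad
X_4=\tfrac12(k_2-k_1)\cdot(p_3-p_4)=\Sigma-P_4 .
\end{equation}
The parts of the traces symmetric and antisymmetric in $\mu\nu$ give $N=N_S+N_A$,
with
\begin{align}
N_S={}&(T-P_3-P_4)\cB+(d-2)\big[s(P_1P_2-\Sigma^2+X_3^2+X_4^2)+wX_3X_4\big]
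\nonumber\\
&+2wT(X_3+X_4)-4wX_3+\tfrac12w(w^2+4s-s^2),\nonumber\\
N_A={}&(T-P_3-P_4)ws-4s(X_3-\tfrac s2)
+2(d-3)\big[s(X_3-\tfrac s2)(X_4-\tfrac s2)+w(\Sigma-\tfrac s2)^2-wP_1P_2\big].
\end{align}
Ordering in $P_3$ and $P_4$, we find
\begin{align}
N&=N_0+(N_1+8T)P_3+N_1P_4+(d-2)s(P_3^2+P_4^2)+[(d-2)w+2(d-3)s]P_3P_4,\nonumber\\
N_0&=2T\big\{\cB-4[t+(1-\ep)s]\Sigma+(4-6\ep)\Sigma^2\big\}
+2\big[(2-3\ep)s-2(1-2\ep)T\big]P_1P_2,\label{N0}\\
N_1&=-4s-4wT-[(d-2)w+(4d-10)s]\Sigma .\nonumber
\end{align}
Only $N_0$ leads to four-point integrals. By Lorentz covariance, one may replace
$X_3$ by $wX_4/(4-s)$ when the denominator $P_3$ is absent, and $X_4$ by $-wX_3/s$
when $P_4$ is absent. After this step $(N-N_0)/(P_3P_4)$ is a quadratic polynomial
in $w$. Its even part is of the form~(\ref{triv}), and its odd part is
\begin{equation}\label{rest}
w\Big\{-\frac{2s}{P_3}+\frac{4-2s}{P_4}
+\frac{2(1-\ep)}{4-s}\Big(s-\frac{4\Sigma}{P_4}\Big)\Big\}.
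\end{equation}

\subsection{Integrals}

We start in the region $s<0$, $t<0$. Let $I_4$ be the scalar integral with
denominator $P_1^{\nu_1}P_2^{\nu_2}P_3P_4$, and $I_3$ the same integral without
$P_3$. With Feynman parameters $\sigma\tau$, $\sigma(1-\tau)$, $(1-\sigma)(1-\xi)$
and $(1-\sigma)\xi$, the second Symanzik polynomial is
$\sigma^2\tau(1-\tau)S+(1-\sigma)^2\xi(T+t\xi)$; for $I_3$ one sets $\xi=1$. One
Mellin--Barnes integral separates the two terms, and the integrals over $\sigma$
and $\tau$ become Beta functions. With $\nu=\nu_1+\nu_2$ and $r=\nu+\ep+\omega$,
\begin{gather}
I_4=\int_\omega\Gm(r)\Gm(2-2r)\int_0^1\frac{d\xi}{[\xi(T+t\xi)]^r},\qquad
I_3=\frac1{d-2-\nu}\int_\omega\Gm(r-1)\Gm(3-2r),\\
\int_\omega\equiv\frac1{\Gm(\nu_1)\Gm(\nu_2)\Gm(d-2-\nu)}
\int\frac{d\omega}{2\pi i}\,\Gm(-\omega)\Gm(\nu_1+\omega)\Gm(\nu_2+\omega)S^\omega .
\nonumber
\end{gather}
We introduce a variable $0<z<1$ and
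\begin{equation}
Q=\frac{(1-z)^2}{z},\qquad y=1+\frac sQ=\frac{(z-x)(z-1/x)}{(1-z)^2}.
\end{equation}
Then
\begin{align}
\Gm(r)\Gm(2-2r)\int_0^1\frac{d\xi}{[\xi(T+t\xi)]^r}
&=\Gm(1-r)\int_0^1\frac{dz\,(1-z)}{z(1-tz)}\,Q^{-r},\\
\Gm(r-1)\Gm(3-2r)&=\Gm(2-r)\int_0^1\frac{dz}z\,Q^{1-r}.
\end{align}
Both sides of the first identity are Euler integrals for
$\Gm(r)\Gm(2-2r)\,\hyp(1,r;2-r;t)/(1-r)$, and the second is a Beta function. The
$\omega$ integral is now Barnes' representation of a Gauss function:
\begin{gather}
I_4=\int_0^1\frac{dz\,(1-z)}{z(1-tz)}\,\Delta,\qquad
I_3=\frac1{d-2-\nu}\int_0^1\frac{dz}z\,Q\frac{\partial}{\partial Q}(Q\Delta),
\label{disp}\\
\Delta=\int_\omega\Gm(1-r)Q^{-r}=
\frac{\Gm(1-\ep-\nu_1)\Gm(1-\ep-\nu_2)}{\Gm(1-\ep)\Gm(d-2-\nu)}\,
Q^{-\nu-\ep}\,\hyp(\nu_1,\nu_2;1-\ep;y).\nonumber
\end{gather}
The integrations can be interchanged when a straight contour with $0<\re r<1$ (for
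$I_4$) or $1<\re r<3/2$ (for $I_3$) exists. The result extends to other indices by
analyticity. The formula for $I_4$ is a dispersion relation in $t$, of the kind
used for two-photon exchange~\cite{BK}, and $\Delta$ is van Neerven's angular
integral~\cite{vN}. For the moment we take $a,b,\ep$ small with $\ab,\bb<0<\lm$, so
that all the $z$ integrals below converge.

Let $f=\hyp(a,b;1-\ep;y)$ and $h=yf'/(ab)$. Omitting the last two arguments, the
contiguous relations we need are
\begin{gather}
\hyp(a,b+1)=f+ah,\qquad (1-y)\,\hyp(a+1,b+1)=f+\lm h,\label{contig}\\
(1-\ab)\,\hyp(a-1,b+1)=(1+b-a)(1-y)(f+ah)-\bb f .\nonumber
\end{gather}
All integrands can thus be written in terms of the two functions
\begin{equation}
(\Phi,\Psi)=\frac{\Gm(1-\ab)\Gm(1-\bb)}{\Gm(1-\ep)\Gm(\eta)}\,Q^{-\lm}\,(f,h).
\end{equation}
For them the hypergeometric equation takes a logarithmic form, of the type
advocated in~\cite{Henn}:
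\begin{equation}\label{ode}
d\Phi=-\lm\Phi\,d\ln Q+ab\,\Psi\,d\ln y,\qquad
d\Psi=\Phi\,d\ln Q+\ep\Psi\,d\ln y .
\end{equation}
Since $ab+\lm\ep=\ab\bb$, this implies
\begin{equation}\label{ode2}
d(\Phi+\lm\Psi)=\ab\bb\,\Psi\,d\ln y .
\end{equation}
For $z\to0$ one has $y\to1$. Gauss' formula and Eq.~(\ref{contig}) then give
$\Phi\to\hat\Phi z^\lm$ and $\Phi+\lm\Psi\to\Gm_s$, where
\begin{equation}\label{bc}
\hat\Phi=\frac{\Gm(1-\lm)}{\Gm(\eta)},\qquad
\Gm_s=\frac{\Gm(1-\ab)\Gm(1-\bb)\Gm(1+\lm)}{\Gm(1+a)\Gm(1+b)\Gm(\eta)}\,S^{-\lm}.
\end{equation}

We write $\Delta[R]$ and $I_3[R]$ for the quantities belonging to the integrand
$R/(P_1^{1+a}P_2^{1+b})$. Equation~(\ref{contig}) gives
\begin{gather}
\Delta[1]=\Big(\frac1\ab+\frac1\bb\Big)\frac{\Phi+\lm\Psi}{sQ},\qquad
\Delta[P_1P_2]=\frac\Phi\eta,\label{av1}\\
\Delta[P_1]=-\frac{\Phi+a\Psi}{\bb\,Q},\qquad
\Delta[P_1^2]=\frac{\Phi-(1+b-a)\,s\,\Delta[P_1]}\eta,\nonumber
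\end{gather}
and the same with $a\leftrightarrow b$ for $P_2$. Hence
\begin{equation}\label{av2}
\Delta[\Sigma]=\frac\Psi Q,\qquad
\Delta[\Sigma^2]=\frac1\eta\Big\{\Phi+\frac s{2Q}\big[2\Phi+(1-2\ep)\Psi\big]\Big\}.
\end{equation}
We denote iterated integrals by
\begin{equation}
\II{v}{g}=\int_0^1\frac{dz}{z-v}\,g(z),\qquad
\II{v,v'}{g}=\int_0^1\frac{dz}{z-v}\int_0^z\frac{dz'}{z'-v'}\,g(z').
\end{equation}
The letters $\bq=2[1]-[0]$ and $\by=[x]+[1/x]-2[1]$ stand for $d\ln Q$ and
$d\ln y$, and are to be expanded linearly. From Eqs.~(\ref{disp}) and~(\ref{ode}),
the massive triangles are
\begin{equation}\label{tri}
I_3[1]=\cC\equiv\int_0^1\frac{dz}z\frac\Psi{Q+s}
=\frac{\II x\Psi-\II{1/x}\Psi}{x-1/x},\qquad
I_3[\Sigma]=\frac1\eta\Big[\II0\Phi+\frac{1-2\ep}2\,s\,\cC\Big].
\end{equation}
The point $z=x$ is harmless, since $\Psi$ vanishes at $y=0$. The massless triangle
and the bubble in Eq.~(\ref{rest}) are the usual products of Gamma functions. They
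equal $\Gm_s/(S\ab\bb)$ and $\Gm_s/(\lm\eta)$, respectively.

\subsection{The box in closed form}

We insert Eqs.~(\ref{av1}) and~(\ref{av2}) into $N_0$ and use
\begin{equation}
\frac{1-z}{z(1-tz)}=\frac1z+\frac{T/t}{z-1/t},\qquad
\frac TQ\,\frac{1-z}{z(1-tz)}=\frac1{z-1/t}-\frac1{z-1}.
\end{equation}
The contribution of $N_0$ to $\Omega(t)$ becomes
\begin{gather}
\II{1/t}M-\II1M+\frac2\eta\big[2(1-\ep)T+(2-3\ep)s\big]
\Big[\II0\Phi+\frac Tt\II{1/t}\Phi\Big],\\
M=\frac{2\cB}s\Big(\frac1\ab+\frac1\bb\Big)(\Phi+\lm\Psi)-8[t+(1-\ep)s]\Psi
+\frac{2(2-3\ep)s}\eta\big[2\Phi+(1-2\ep)\Psi\big].\nonumber
\end{gather}
The terms without the letter $1/t$ form a quadratic polynomial in $w$, with odd
part $-4w\II1\Psi+2(1-\ep)w\II0\Phi/\eta$. Since $\Phi$ and $\Psi$ vanish at $z=1$
for $\ab,\bb<0$, Eq.~(\ref{ode2}) yields
\begin{equation}
\II{1/t}{\Phi+\lm\Psi}=\Gm_s\ln T+\ab\bb\,\II{1/t,\by}\Psi,\qquad
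\frac{\Gm_s}{\ab\bb}=-\II\by\Psi .
\end{equation}
By the second relation, the massless triangle in Eq.~(\ref{rest}) cancels the term
$-4w\II1\Psi$. Adding the other terms of Eq.~(\ref{rest}), we find that $\Omega(t)$
equals, up to terms of the form~(\ref{triv}),
\begin{equation}\label{box}
\hat\Omega(t)=\frac{2\cB}s\,\cP\ln T+W(t)+wZ,\qquad
\cP=\Big(\frac1\ab+\frac1\bb\Big)\Gm_s ,
\end{equation}
where
\begin{align}
W(t)={}&\frac{2\cB}s(\ab+\bb)\II{1/t,\by}\Psi
-\Big[8t+8(1-\ep)s-\frac{2(2-3\ep)(1-2\ep)s}\eta\Big]\II{1/t}\Psi\nonumber\\
&+\frac2{\eta\,t}\big[(2-3\ep)s(1+t)+2(1-\ep)T^2\big]\II{1/t}\Phi,\label{W}\\
Z={}&-2\II x\Psi-2\II{1/x}\Psi+2(2-s)\,\cC
+\frac{2(1-\ep)s}{\eta(4-s)}\big[Y-2(1-2\ep)\,\cC\big],\label{Z}\\
Y={}&\frac{\Gm_s}\lm-\II0\Phi
=\hat\Psi-\int_0^1\frac{dz}z\big(\Phi-\hat\Phi z^\lm\big),\qquad
\hat\Psi=\frac{\Gm_s-\hat\Phi}\lm .\label{Y}
\end{align}

These formulas continue directly to the physical region. For ${\rm Im}\,s>0$ and
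for $s>4$, the system~(\ref{ode}) has no singular point in $0<z<1$. In the physical
region $x$, $t$ and $u$ are negative, so imaginary parts arise only from
$L_s=\ln S=\ln s-i\pi$ in Eq.~(\ref{bc}).

The restriction $\ab,\bb<0<\lm$ can now be lifted. The constant $\hat\Psi$ is
regular, because $\Gm_s=\hat\Phi$ at $\lm=0$. Near $a=b=\ep=0$, solutions of
Eq.~(\ref{ode}) grow at the endpoints at most like a small negative power, and
$\Phi-\hat\Phi z^\lm$ carries an additional factor $z$. The integrals in $W$ and
$Z$, with the second form of $Y$, therefore converge uniformly. Thus $W$ and $Z$
are holomorphic at $a=b=\ep=0$, and all poles of $\hat\Omega$ are contained in
$\cP$.

Iterating Eq.~(\ref{ode}) from the constants $\hat\Phi$ and $\hat\Psi$ produces
multiple polylogarithms $G(\dots;z)$ in the letters $\bq$ and $\by$. We use
$G(v,\dots;z)=\int_0^zdz'\,G(\dots;z')/(z'-v)$ and $G(0,\dots,0;z)=\ln^nz/n!$ for
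$n$ zeros. The terms of degree $n$ in $(a,b,\ep)$ have weight $n$ in $\Phi$ and
$n+1$ in $\Psi$. In $W$ and $Z$ they have weight at most $n+2$, since
$\II v{G(\dots)}=G(v,\dots;1)$.

\subsection{Vertex and self-energy contributions}

The remaining ingredients of $E_L$ are known. The heavy-quark form factors with a
gluon of power $1+a$, including wave-function renormalization, are given in
Eqs.~(51) and~(52) of~\cite{Grozin}. In units of $C_F\alpha_s/(4\pi)$, and with
$\lm$ and $\eta$ taken at $b=0$, they can be written as
\begin{align}
F_1^V+F_2^V&=\frac{\Gm(1+\lm)\Gm(1-2\lm)}{\Gm(\eta)}
\Big\{\Big[\frac{2-s}\lm+(4-s)\chi\Big]J-\frac2\lm
-\frac{2[\eta+(3-2\ep)(1-a)]}{\eta(1+\eta)}\Big\},\nonumber\\
F_2^V&=\frac{4\,\Gm(1+\lm)\Gm(1-2\lm)}{\Gm(2+\eta)}\,(1+\lm-2\lm\ep)\,J .
\end{align}
Here $\chi=2/\eta-(1-\ep)/(1+\eta)$ and $J=\int_0^1d\xi\,[1+S\xi(1-\xi)]^{-1-\lm}$.
The expansion of $J$ in Nielsen polylogarithms is also given in~\cite{Grozin}.
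Setting the mass to zero before expanding in $\lm$ gives the light-quark form
factor
\begin{equation}
F_q=-\frac2\lm\Big(\frac1\lm+\chi\Big)
\frac{\Gm(1+\lm)\Gm^2(1-\lm)}{\Gm(\eta)}\,S^{-\lm}.
\end{equation}
Interfering with the Born term, and giving the $s$-channel gluon the power $1+b$,
we obtain the combination
\begin{equation}
V=S^{-b}\big[\cB\,(F_q+F_1^V+F_2^V)+4(tu-1)F_2^V\big].
\end{equation}

The renormalized Abelian correction to the self-energy is finite. It adds
$\frac18C_FN_l\sum_{k\ge1}(\alpha_s/\pi)^{k+1}(N_l/2)^{k-1}\pi_k$ to $\kappa\Pi(S)$
in Eq.~(\ref{chain}). The $\pi_k$ are the leading-flavor coefficients of the
$\overline{\rm MS}$ vector correlator, known for all $k$~\cite{largeN}. With
$\ell=\ln(S/\mu^2)$, the first two are~\cite{Baikov}
\begin{equation}
\pi_1=\frac{55}{12}-4\zeta_3-\ell,\qquad
\pi_2=-\frac{3701}{648}+\frac{38}9\zeta_3
+\Big(\frac{11}6-\frac43\zeta_3\Big)\ell-\frac{\ell^2}6 .
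\end{equation}

\section{RESULTS}

\subsection{Arbitrary loop order}

Combining the above with the color factors of the four classes, we obtain for
every $L\ge1$
\begin{align}
E_L={}&-\re\cD_{L-1}\Big[\frac{\hat\Omega(t)-\hat\Omega(u)}s+\frac V{2s^2}\Big]
+\frac{\cB}{4s^2}\,\re\sum_{k=1}^{L-1}\frac{L-k}{2^{k-1}}
\Big(\frac{\ell-5/3}6\Big)^{L-1-k}\pi_k+\cO(\ep),\label{EL}\\
D_L={}&\frac1{2s}\,\re\cD_{L-1}\big[\hat\Omega(t)\big]
+d_{L,0}(s)+d_{L,2}(s)\,w^2 .\label{DL}
\end{align}
We have not calculated the angle-independent functions $d_{L,0}$ and $d_{L,2}$.
They drop out of the part odd under $t\leftrightarrow u$, which is, exactly in
$\ep$,
\begin{equation}\label{odd}
D_L^{\rm odd}=-\frac14E_L^{\rm odd}
=\frac1{4s}\,\re\Big\{\frac{2\cB}s\ln\frac TU\;\cD_{L-1}[\cP]
+\cD_{L-1}[\cJ]\Big\},\qquad \cJ=W(t)-W(u)+2wZ .
\end{equation}

Since $\cJ$ is holomorphic, the differences in Eq.~(\ref{Dn}) become derivatives as
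$\ep\to0$. On a homogeneous polynomial $g(a,b)$ of degree $n$, the operator
$\sum_{i+j=n}\partial_a^i\partial_b^j$ gives $(n+1)!\int_0^1d\xi\,g(\xi,1-\xi)$.
Moreover $\cJ$ is symmetric in $a$ and $b$, so at $\ep=0$ it is a series in $\lm$
and $ab$. With $\Lambda=5/3+\ln\mu^2$, it follows that
\begin{equation}\label{fin}
\cD_n[\cJ]=\Big(-\frac16\Big)^n(n+1)!\sum_{0\le j\le n/2}\frac{(j!)^2}{(2j+1)!}\;
\big[\lm^{n-2j}(ab)^j\big]\big(e^{\lm\Lambda}\cJ\big)_{\ep=0}+\cO(\ep),
\end{equation}
where the square bracket extracts a Taylor coefficient. Through the finite part,
the $L$-loop box contribution thus consists of logarithms, zeta values and
polylogarithms $G(\dots;1)$ of weight at most $L+1$. Their letters belong to
$\{0,1,x,1/x,1/t,1/u\}$ at every loop order.

\subsection{Three loops}

For $L=3$, expanding the Gamma functions in $\cP$ and using Eq.~(\ref{fin}) gives,
up to $\cO(\ep)$,
\begin{align}
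36\,\cD_2[\cP]={}&\frac2{3\ep^3}+\frac1{\ep^2}\Big(\ell-\frac{25}9\Big)
+\frac1\ep\Big(\frac32\ell^2-\frac{20}3\ell+5+\frac{\zeta_2}2\Big)\nonumber\\
&-\frac{11}2\ell^3+25\ell^2+\Big(\frac32\zeta_2-43\Big)\ell
+\frac{2260}{81}-\frac{10}3\zeta_2-\frac{25}3\zeta_3,\label{P3}\\
36\,\cD_2[\cJ]={}&6\cJ_2+6\Lambda\cJ_1+3\Lambda^2\cJ_0+\cJ_* .\label{J3}
\end{align}
A subscript $k$ denotes the coefficient of $\lm^k$ at $\ep=0$, and a star the
coefficient of $ab$. At $\ep=0$, Eqs.~(\ref{W}) and~(\ref{Z}) read
$\cJ=\lm\cJ^A+\cJ^B+\cJ^C/(1-\lm)$, with
\begin{align}
\cJ^A&=\frac{2\cB}s\big[\II{1/t,\by}\Psi-\II{1/u,\by}\Psi\big],\nonumber\\
\cJ^B&=-8(t+s)\II{1/t}\Psi+8(u+s)\II{1/u}\Psi
-4w\big[\II x\Psi+\II{1/x}\Psi-(2-s)\,\cC\big],\label{ABC}\\
\cJ^C&=\Big\{4s\II{1/t}\Psi+\frac4t\big[s(1+t)+T^2\big]\II{1/t}\Phi
-(t\to u)\Big\}+\frac{4ws}{4-s}(Y-2\,\cC).\nonumber
\end{align}
Hence $\cJ_k=\cJ^A_{k-1}+\cJ^B_k+\sum_{j\le k}\cJ^C_j$, with $\cJ^A_{-1}=0$, and
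$\cJ_*=\cJ^B_*+\cJ^C_*$. The coefficients to be inserted follow from
Eqs.~(\ref{ode}), (\ref{bc}) and~(\ref{Y}):
\begin{equation}\label{tab}
\begin{array}{c|c|c|c}
 &\Phi&\Psi&Y\\\hline
0&1&G(\bq)-L_s&-L_s\\
1&-G(\bq)&\frac12L_s^2-G(\bq,\bq)&\frac12L_s^2-2\zeta_2\\
2&G(\bq,\bq)&G(\bq,\bq,\bq)-\frac16L_s^3&-\frac16L_s^3-2\zeta_3\\
{*}&\;G(\by,\bq)-L_sG(\by)\;&\;G(\bq,\by,\bq)-L_sG(\bq,\by)-2\zeta_3\;&
\;L_sG(0,\by;1)-G(0,\by,\bq;1)-2\zeta_3
\end{array}
\end{equation}
The argument is $z$ where it is not shown. For example,
$\II{1/t}{\Psi_*}=G(1/t,\bq,\by,\bq;1)-L_sG(1/t,\bq,\by;1)-2\zeta_3\ln T$. The last
row arises only when both gluons carry a quark loop, and has no two-loop
counterpart.

\subsection{Threshold expansion}

Set $\ep=0$ and $\rho=(1-z)/(1+z)$. Integrating $d(\rho\Psi)$ with
Eq.~(\ref{ode}) gives $Y=\int_0^1\Psi\,d\rho$, which shows that the pole of $\cJ^C$
at $s=4$ is spurious. At $s=4$ one has $y=1/\rho^2$ and $Q=4\rho^2/(1-\rho^2)$.
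Define
\begin{equation}
\phi=\int_0^1\!d\rho\,\Phi,\qquad \tilde\phi=\int_0^1\!\frac{d\rho\,\Phi}{1+\rho},
\qquad \psi=\int_0^1\!d\rho\,\Psi,\qquad
\tilde\psi=\int_0^1\!d\rho\,(1-\rho^2)\Psi .
\end{equation}
To first order in $w$, Eq.~(\ref{ABC}) gives $\cJ^A=-\cJ^B=16w\psi$ and
$\cJ^C=4w(2\psi-\tilde\psi+4\tilde\phi-2\phi)$. Integrating
$d[\rho(1-\rho^2)\Psi]$ gives $3\tilde\psi=2(\psi-\phi)$, so that
\begin{equation}\label{thr}
\frac\cJ w=-16(1-\lm)\psi+\frac{16}{3(1-\lm)}\big(\psi+3\tilde\phi-\phi\big).
\end{equation}
For $ab=0$ we have $\Phi=Q^{-\lm}$ and $\Psi=(S^{-\lm}-Q^{-\lm})/\lm$, and
therefore
\begin{equation}
\phi=\frac{\Gm(1+\lm)\Gm(1-2\lm)}{\Gm(1-\lm)},\qquad
\tilde\phi=\frac{\phi-4^{-\lm}\Gm(1+\lm)\Gm(1-\lm)}{2\lm},\qquad
\psi=\frac{S^{-\lm}-\phi}\lm .
\end{equation}
For the coefficients of $ab$ we integrate by parts, using
$d\Psi_*=\Phi_*\,d\ln Q$, $d\Phi_*=-2\Psi_0\,d\rho/\rho$ and
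$\Psi_0=\ln[\rho^2/(1-\rho^2)]+i\pi$:
\begin{gather}
\phi_*=2\int_0^1\!d\rho\,\Psi_0=-2L_s,\qquad
\tilde\phi_*=2\int_0^1\frac{d\rho}\rho\,\Psi_0\ln(1+\rho)
=-\frac94\zeta_3+i\pi\zeta_2,\nonumber\\
\psi_*=-2\zeta_3-2\int_0^1\frac{d\rho}\rho\,\Psi_0\ln\frac{1+\rho}{1-\rho}
=\frac32\zeta_3-3i\pi\zeta_2 .
\end{gather}
For $\mu=m$, and up to terms of order $\beta^3$ or $\ep$, Eq.~(\ref{odd}) becomes
\begin{align}
\frac{D_2^{\rm odd}}{\beta\cos\theta}={}&-\frac1{3\ep^2}
+\frac1\ep\Big(2-\frac43\ln2\Big)+\frac{20}9\ln^22-\frac{64}{27}\ln2
-\frac{29}9\zeta_2+\frac7{27},\label{thr2}\\
\frac{D_3^{\rm odd}}{\beta\cos\theta}={}&-\frac1{27\ep^3}
+\frac1{\ep^2}\Big(\frac{31}{162}-\frac{\ln2}9\Big)
+\frac1\ep\Big(-\frac{\ln^22}3+\frac{23}{27}\ln2+\frac{17}{36}\zeta_2
-\frac{35}{81}\Big)\nonumber\\
&+\frac{38}{27}\ln^32-\frac{101}{27}\ln^22+\frac{272}{81}\ln2
-\frac{55}6\zeta_2\ln2+\frac{901}{108}\zeta_2-\frac{79}{108}\zeta_3
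-\frac{541}{1458}.\label{thr3}
\end{align}

\subsection{Cross checks}

We know of no independent three-loop result to compare with. The following checks
were carried out by hand.

After division by $[e^{\gamma\ep}\Gm(1+\ep)]^2$, which turns $-29\zeta_2/9$ into
$-26\zeta_2/9$, Eq.~(\ref{thr2}) reproduces the $\cO(\beta)$ term of $D_l$ in
Eq.~(5.3) of the first paper in~\cite{BFGMS}. Away from threshold, at $s=5$,
$t=-5/4$ and $\mu=1$, Eq.~(\ref{EL}) gives
\begin{equation}
E_2=\frac{0.22625}{\ep^3}-\frac{0.33232}{\ep^2}+\frac{7.9041}\ep+2.8487 ,
\end{equation}
in agreement with Table~1 of~\cite{Mandal}.

The two-loop comparisons only probe $ab=0$. To test the other terms we set $a=-1$,
which shrinks one gluon line to a point and gives $f=1-by$, $h=y$ and $\cP=0$ at
$\ep=0$. Equation~(\ref{thr}) then has poles at $b=0$ and $b=-1$, with residues
$-56$ and $272/3$. A direct Feynman parametrization of the resulting tensor
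triangle gives the same two numbers.

Finally, the residue of $e^{\gamma\ep}\mu^{2\lm}c^{(a+b)/\ep}\,\cP$ at $\ab=0$ is
$(c^{1/\ep}\mu^2/S)^b\,e^{\gamma\ep}/[c\,\Gm(1-\ep)]$. The first factor builds the
dressed Born propagator. The second is the function that generates the large-$N_l$
cusp anomalous dimension~\cite{BB,Grozin}, as soft factorization requires.

\section{CONCLUSIONS}

Equations~(\ref{EL}) and~(\ref{odd}) give, at every loop order, the complete
subleading-color coefficient and the complete charge-asymmetric part of the
$N_l^{L-1}$ term in the interference with the Born amplitude.
Equation~(\ref{DL}) determines the leading-color coefficient up to two functions of
$s$, which require the non-Abelian vertex and self-energy diagrams. A prediction for
the asymmetry at the next order also needs heavy-quark loops, lower powers of
$N_l$, products of loop amplitudes and real radiation, which we have not addressed.

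\begin{thebibliography}{99}

\bibitem{NNLO} M.~Czakon, P.~Fiedler and A.~Mitov, Phys.\ Rev.\ Lett.\ {\bf 110}
(2013) 252004; {\bf 115} (2015) 052001.

\bibitem{Czakon} M.~Czakon, Phys.\ Lett.\ B {\bf 664} (2008) 307.

\bibitem{BFGMS} R.~Bonciani, A.~Ferroglia, T.~Gehrmann, D.~Ma\^itre and
C.~Studerus, JHEP {\bf 07} (2008) 129, arXiv:0806.2301; {\it Fermionic Corrections
to the Heavy-Quark Pair Production in the Quark-Antiquark Channel}, proceedings
contribution (October 2008).

\bibitem{planar} R.~Bonciani, A.~Ferroglia, T.~Gehrmann and C.~Studerus,
arXiv:0906.3671.

\bibitem{Mandal} M.~K.~Mandal, P.~Mastrolia, J.~Ronca and W.~J.~Torres Bobadilla,
arXiv:2204.03466.

\bibitem{Buccioni} F.~Buccioni, C.~Nega, B.~Sauer, L.~Tancredi and F.~J.~Wagner,
arXiv:2610.32543.

\bibitem{massless} F.~Caola, A.~Chakraborty, G.~Gambuti, A.~von Manteuffel and
L.~Tancredi, JHEP {\bf 10} (2021) 206; G.~Crisanti, T.~Dave, P.~Mastrolia,
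J.~Ronca, S.~Smith and W.~J.~Torres Bobadilla, arXiv:2602.10807.

\bibitem{Bonetti} M.~Bonetti and W.~J.~Torres Bobadilla, arXiv:2612.10492.

\bibitem{largeN} A.~Palanques-Mestre and P.~Pascual, Commun.\ Math.\ Phys.\
{\bf 95} (1984) 277; D.~J.~Broadhurst, Z.\ Phys.\ C {\bf 58} (1993) 339.

\bibitem{Grozin} A.~G.~Grozin, arXiv:1704.07968.

\bibitem{Bargiela} P.~Bargiela, arXiv:2605.05349.

\bibitem{Makarov} S.~Makarov, K.~Melnikov, P.~Nason and M.~A.~Ozcelik,
arXiv:2308.05526.

\bibitem{KR} J.~H.~K\"uhn and G.~Rodrigo, Phys.\ Rev.\ D {\bf 59} (1999) 054017.

\bibitem{BK} D.~Borisyuk and A.~Kobushkin, arXiv:0804.4128.

\bibitem{vN} W.~L.~van Neerven, Nucl.\ Phys.\ B {\bf 268} (1986) 453.

\bibitem{Henn} J.~M.~Henn, Phys.\ Rev.\ Lett.\ {\bf 110} (2013) 251601.

\bibitem{Baikov} P.~A.~Baikov, K.~G.~Chetyrkin, J.~H.~K\"uhn and J.~Rittinger,
arXiv:1206.1284.

\bibitem{BB} M.~Beneke and V.~M.~Braun, Nucl.\ Phys.\ B {\bf 454} (1995) 253.

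\end{thebibliography}

\end{document}
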